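\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Real rank zero inclusions into type I algebras]{Real rank zero inclusions into type I $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bell's theorem that a real rank zero inclusion need not approximately factor through real rank zero $C^*$-algebras. The codomain is of type I and the obstruction is a winding number. Every matrix amplification of our inclusion has real rank zero, which answers a question of Bell.
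\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra has real rank zero, in the sense of Brown and Pedersen \cite{BP}, if its self-adjoint elements can be approximated by ones with finite spectrum. Gabe and Neagu \cite{GN} introduced a relative version for an inclusion $A\subseteq B$, in which the elements to be approximated come from $A$ and the approximants may be taken in $B$. Approximate factorisation through real rank zero algebras implies this property. Gabe and Neagu established the converse for unital inclusions of commutative algebras and for a class of $\mathcal O_\infty$-stable maps \cite[Theorems 2.1 and 5.5]{GN}, and asked whether it always holds.

Bell \cite[Theorem A]{Bell} recently gave a counterexample with domain $C(D^3)$, where $D^3\subseteq\R^3$ is the closed unit ball. It is built inside the multiplier algebra of a simple real rank zero algebra with continuous scale. The argument combines pure infiniteness of the corona, the $K$-theoretic criterion for an extension to have real rank zero, and Bott periodicity. The simple algebra and the embedding are then supplied by a $KK$-existence theorem or by the structure theory of Goodearl algebras. We give a proof that needs none of these, and obtain a more general statement.

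\begin{maintheorem}\label{thm:A}
Let $X$ be a compact metrisable space containing a copy of the circle $\T$, for instance $X=D^3$. Then there is a unital inclusion of $C(X)$ into a separable unital type I $C^*$-algebra $B$ such that the inclusion has real rank zero and does not approximately factor through real rank zero $C^*$-algebras.
\end{maintheorem}

Like Bell's, our inclusion is neither a limit of compositions of two real rank zero homomorphisms nor approximately Murray--von Neumann equivalent to such a composition (Corollary~\ref{cor:factor}).

The example comes from the map
\[
 f\longmapsto\diag\bigl(f(t),f(z_1),f(z_2),\dots\bigr),\qquad t\in\T,
\]
where $(z_n)$ is dense in $\T$. We let it take values in the sum of the constant diagonal operators and the compact-valued functions on $\T$. A $2\times2$ determinant shows that the map has real rank zero. In this codomain, an invertible element of a real rank zero subalgebra is a product of two exponentials, whereas the image of the generator of $C(\T)$ has winding number one.

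Maps of this shape are due to Goodearl \cite{Goodearl}, and Bell also uses the fact that point evaluations leave a $K_1$-class intact \cite[Section 5.2]{Bell}. The difference here is that the construction is not iterated, so the codomain stays of type I. This choice is explained by Lin's theorem that separable type I algebras of real rank zero are AF \cite{Lin} (see also \cite{BE}). We do not use that theorem, as the consequence we need has a short direct proof.

Bell's obstruction is the failure of real rank zero after amplification to $2\times2$ matrices, and the closing question of \cite{Bell} asks whether real rank zero at all matrix levels forces approximate factorisation. The first part of our second result shows that it does not. The second part recovers Bell's negative answer to \cite[Question 4.4]{GN}, again with a type I codomain.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
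\item[(i)] The inclusion in Theorem~\ref{thm:A} can be chosen so that all of its matrix amplifications have real rank zero.
\item[(ii)] There is a unital real rank zero inclusion of $C(D^3)$ into a separable unital type I $C^*$-algebra whose $2\times2$ amplification does not have real rank zero.
\end{enumerate}
\end{maintheorem}

The idea behind (ii), that $S^2$ is connected but carries the Hopf bundle, is Bell's; only the construction is ours. The general statement about multiplier algebras through which Bell's proof passes \cite[Theorem B]{Bell} is neither used nor reproved here.

Section~\ref{sec:prelim} fixes notation. We establish the obstruction in Section~\ref{sec:factor} and prove Theorem~\ref{thm:A} in Section~\ref{sec:example}. Section~\ref{sec:matrix} contains the proof of Theorem~\ref{thm:B} and is not needed for Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

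By a homomorphism we mean a $*$-homomorphism, not necessarily unital. The amplification of $\theta$ to $k\times k$ matrices is denoted by $\theta^{(k)}$. An element $w$ of a unital $C^*$-algebra has a logarithm in that algebra if $\norm{1-w}<1$, or if $w$ is invertible with countable spectrum. Indeed, in both cases some closed ray from $0$ misses the spectrum, and holomorphic functional calculus applies.

\subsection{Real rank zero and factorisation}
We use the following form of the definition \cite[Theorems 1.6 and 1.7]{GN}. A homomorphism $\theta\colon A\to B$ has \emph{real rank zero} if each self-adjoint element of $\theta(A)$ is a limit of self-adjoint elements of $B$ with finite spectrum. For unital $\theta$, it is equivalent to require a limit of invertible self-adjoint elements of $B$. Clearly, any homomorphism into or out of a real rank zero algebra has real rank zero, and the property survives composition with a further homomorphism.

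The map $\theta$ \emph{approximately factors through real rank zero $C^*$-algebras} if it is a point-norm limit of compositions of homomorphisms $A\to C_\lambda\to B$ in which each $C_\lambda$ has real rank zero. If $\theta$ and $\eta$ are \emph{approximately Murray--von Neumann equivalent} (see \cite[Section 2.1]{Bell}), then there are contractions $v_\lambda\in B$ with $v_\lambda\eta(a)v_\lambda^*\to\theta(a)$ for all $a\in A$. This is the only part of that definition we need.

\subsection{Diagonal algebras}
Let $H=\ell^2(\{0,1,2,\dots\})$, let $\K$ be the compact operators on $H$, and let $\ell^\infty$ act diagonally. For $N\ge1$, let $p_N$ be the projection onto the first $N$ coordinates, and identify $M_N$ with $p_N\K p_N$.

Call a unital $C^*$-subalgebra $\Delta\subseteq\ell^\infty$ \emph{admissible} if it contains $c_0$ and is generated by countably many projections. Such an algebra is AF, so its corners and the matrix algebras over them have real rank zero. Since a bounded sequence is a uniform limit of finite-valued ones, each separable subset of $\ell^\infty$ lies in an admissible algebra.

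Given an admissible $\Delta$, regard its elements as constant functions and put
\[
 E=\Delta+C(\T,\K)\subseteq C(\T,\B(H)).
\]
This is a separable unital $C^*$-algebra. Its quotient by the ideal $C(\T,\K)$ is commutative, so $E$ is of type I. It is the closure of the increasing union of the subalgebras
\[
 E_N=C(\T,M_N)\oplus(1-p_N)\Delta.
\]

\section{The factorisation obstruction}\label{sec:factor}

\begin{lemma}\label{lem:exp}
Let $\alpha\colon A\to C$ and $\beta\colon C\to E$ be homomorphisms of real rank zero. If $v\in\beta\alpha(A)$ is invertible in $E$, then $v=e^ae^b$ for some $a,b\in E$.
\end{lemma}

\begin{proof}
The $C^*$-algebra $F=\beta(C)$ contains the invertible element $v$, and hence contains $1_E$. Since $\T$ is connected, a nonzero projection in $E$ is nonzero at every point of $\T$. Therefore $\norm{h(1)}=\norm{h}$ for each self-adjoint $h\in E$ with finite spectrum. As $\beta$ has real rank zero, the same holds for all self-adjoint $h\in F$. Thus evaluation at $1\in\T$ is injective on $F$, and so preserves the spectra of elements of $F$.

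Let $\pi\colon E\to E/C(\T,\K)$ be the quotient map. As $\alpha$ has real rank zero, the real and imaginary parts of $\pi(v)$ are limits of finite-spectrum self-adjoint elements of $\pi(F)$. This algebra is commutative, so $\pi(v)$ is itself a limit of finite-spectrum elements $s\in\pi(F)$. For $s$ close to $\pi(v)$, both $s$ and $\pi(v)s^{-1}$ have logarithms in $\pi(F)$. Lift the sum of these logarithms to $b\in F$, so that $\pi(e^b)=\pi(v)$.

Now $w=ve^{-b}\in F$ is invertible and $w(1)\in1+\K$. The spectrum of $w$ equals that of $w(1)$, so it is countable. Hence $w=e^a$ for some $a\in F$.
\end{proof}

\section{The example}\label{sec:example}

Let $X$ be as in Theorem~\ref{thm:A}, and identify $\T$ with a subspace of $X$. Choose dense sequences $(z_n)_{n\ge1}$ in $\T$ and $(x_n)_{n\ge0}$ in $X$. Let $\Delta$ be an admissible algebra containing $(0,f(z_1),f(z_2),\dots)$ and $(f(x_n))_{n\ge0}$ for every $f\in C(X)$. Define a unital homomorphism
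\[
 \theta\colon C(\T)\to E,\qquad
 \theta(f)(t)=\diag\bigl(f(t),f(z_1),f(z_2),\dots\bigr).
\]

\begin{lemma}\label{lem:rr0}
The homomorphism $\theta$ has real rank zero.
\end{lemma}

\begin{proof}
Let $f\in C(\T)$ be real-valued and let $\varepsilon>0$. If $f$ has no zero, then $\theta(f)$ is invertible. Otherwise, choose $n\geq1$ with $|f(z_n)|<\varepsilon$. Let $q\in\Delta$ be the projection onto the coordinates $0$ and $n$; it commutes with $\theta(f)$. In $qEq=C(\T,M_2)$, the element $q\theta(f)=\diag(f,f(z_n))$ is within $2\varepsilon$ of
\begin{equation}\label{eq:block}
 \begin{pmatrix}f&\varepsilon\\ \varepsilon&0\end{pmatrix},
\end{equation}
which is self-adjoint with determinant $-\varepsilon^2$. The element $(1-q)\theta(f)$ lies in the real rank zero algebra $(1-q)\Delta$, so it is within $\varepsilon$ of an invertible self-adjoint element of that algebra. The sum of the two approximants is invertible in $E$, self-adjoint, and within $2\varepsilon$ of $\theta(f)$.
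\end{proof}

Let $u=\theta(\mathrm{id}_\T)$, a unitary in $E_1$.

\begin{lemma}\label{lem:winding}
For all $a,b\in E$, we have $\norm{u-e^ae^b}\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\norm{u-e^ae^b}<1$. By density, we may assume that $a,b\in E_N$ for some $N$. Then $u^*e^ae^b=e^c$ for some $c\in E_N$. Passing to the summand $C(\T,M_N)$ and taking determinants gives
\[
 t\,z_1\cdots z_{N-1}=\exp\Tr\bigl(p_N(a(t)+b(t)-c(t))\bigr),\qquad t\in\T.
\]
This is impossible, since $t\mapsto t$ has no continuous logarithm on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $B=E\oplus\Delta$, a separable unital type I algebra, and define
\begin{equation}\label{eq:iota}
 \iota\colon C(X)\to B,\qquad
 \iota(f)=\bigl(\theta(f|_\T),\,(f(x_n))_{n\ge0}\bigr).
\end{equation}
This map is unital, and its second component is injective. It has real rank zero by Lemma~\ref{lem:rr0} and because $\Delta$ has real rank zero.

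Choose $\zeta\in C(X)$ extending $\mathrm{id}_\T$. Let $\alpha\colon C(X)\to C$ and $\beta\colon C\to B$ be homomorphisms of real rank zero; this is automatic if $C$ has real rank zero. We claim that
\begin{equation}\label{eq:distance}
 \norm{\iota(\zeta)-\beta\alpha(\zeta)}\ge1.
\end{equation}
If not, the $E$-component $v$ of $\beta\alpha(\zeta)$ satisfies $\norm{u-v}<1$, and so is invertible. Applying Lemma~\ref{lem:exp} to $\alpha$ and the $E$-component of $\beta$, we see that $v$ is a product of two exponentials. This contradicts Lemma~\ref{lem:winding}. Thus \eqref{eq:distance} holds, and $\iota$ does not approximately factor through real rank zero $C^*$-algebras.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $\mathcal S$ be the set of maps $C(X)\to B$ that are compositions of two real rank zero homomorphisms. Then $\iota$ is not in the point-norm closure of $\mathcal S$, and no member of $\mathcal S$ is approximately Murray--von Neumann equivalent to $\iota$.
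\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:distance}. Suppose that the second fails, and let $\eta$ be the $E$-component of a member of $\mathcal S$ equivalent to $\iota$. There are contractions $v_\lambda\in E$ with $v_\lambda\eta(1)v_\lambda^*\to1$ and $v_\lambda\eta(\zeta)v_\lambda^*\to u$. The first limit forces $v_\lambda v_\lambda^*\to1$. The algebra $E$ is finite, being the inductive limit of the finite algebras $E_N$, so $v_\lambda$ is eventually invertible and $v_\lambda^*-v_\lambda^{-1}\to0$. Hence $v_\lambda\eta(\zeta)v_\lambda^{-1}\to u$, and in particular $\eta(\zeta)$ is invertible. By Lemma~\ref{lem:exp}, $\eta(\zeta)$ and all its conjugates are products of two exponentials, contrary to Lemma~\ref{lem:winding}.
\end{proof}

\section{Matrix amplification}\label{sec:matrix}

\subsection{Real rank zero at every level}
To handle $k\times k$ matrices, we use $k$ point evaluations in place of one.

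\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
We use the inclusion \eqref{eq:iota}. Since $M_k(\Delta)$ has real rank zero, it suffices to treat $\theta^{(k)}$. Let $f\in C(\T,M_k)$ be self-adjoint and let $\varepsilon>0$. The element $\theta^{(k)}(f)$ is block diagonal, with blocks $f(t),f(z_1),f(z_2),\dots$. It is invertible unless some $f(t_0)$ is singular. In that case, choose a set $S$ of $k$ indices $n\ge1$ with $\norm{f(z_n)-f(t_0)}<\varepsilon$, and let $q\in\Delta$ be the projection onto the coordinates in $\{0\}\cup S$.

The blocks outside $\{0\}\cup S$ form an element of the real rank zero algebra $M_k((1-q)\Delta)$, which we approximate there by an invertible self-adjoint element. The remaining blocks form an element of $M_k(qEq)=C(\T,M_{k(k+1)})$ within $\varepsilon$ of $f\oplus f(t_0)^{\oplus k}$. As $f(t_0)$ is singular, a constant unitary conjugates the latter to $f\oplus0_k\oplus r$, where $r$ is a constant self-adjoint matrix. Replace $r$ by an invertible self-adjoint matrix within $\varepsilon$, and replace $f\oplus0_k$ by \eqref{eq:block}, read as a block matrix. This block matrix has inverse
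\[
 \begin{pmatrix}0&\varepsilon^{-1}\\ \varepsilon^{-1}&-\varepsilon^{-2}f\end{pmatrix}.
\]
Conjugating back, we obtain an invertible self-adjoint element of $M_k(E)$ within $2\varepsilon$ of $\theta^{(k)}(f)$.
\end{proof}

\subsection{Failure at the second level}
We now replace the circle by the ball, and impose a boundary condition to preserve the Hopf bundle. Choose $(y_n)_{n\ge1}$ so that the even terms form a dense sequence in $S^2$ and the odd terms form a dense sequence in $D^3$. Let $\Delta$ be an admissible algebra containing $(0,f(y_1),f(y_2),\dots)$ for every $f\in C(D^3)$.

Split the coordinates $0,\dots,N-1$ into even and odd ones. Let $G_N\subseteq C(D^3,M_N)$ consist of the functions whose restriction to $S^2$ is block diagonal for this splitting, with constant odd block. Let $B'\subseteq C(D^3,\B(H))$ be the closure of the increasing union of the algebras
\[
 B'_N=G_N\oplus(1-p_N)\Delta.
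\]
Then $B'$ is separable and unital. It is of type I, since its quotient by $B'\cap C(D^3,\K)$ is commutative. The formula
\[
 \kappa(f)(y)=\diag\bigl(f(y),f(y_1),f(y_2),\dots\bigr)
\]
defines a unital inclusion $\kappa\colon C(D^3)\to B'$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Let $f\in C(D^3)$ be a real-valued function with a zero, and let $\varepsilon>0$. As in Lemma~\ref{lem:rr0}, real rank zero of $\kappa$ follows once we approximate $\diag(f,f(y_n))$, for some $n\geq 1$, by an invertible self-adjoint function satisfying the boundary condition on the coordinates $0$ and $n$.

If $f$ has a zero on $S^2$, choose an even $n$ with $|f(y_n)|<\varepsilon$ and use \eqref{eq:block}. Otherwise $f$ has constant sign on $S^2$, and we may assume that it is positive there. Choose an odd $n$ with $|f(y_n)|<\varepsilon$, and put $g(y)=\varepsilon(1-|y|)$. On the compact set $\{f\le0\}$, the function $g$ is bounded away from zero. Hence $\delta f+g^2>0$ on $D^3$ for some $\delta\in(0,\varepsilon)$. The self-adjoint function
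\[
 \begin{pmatrix}f&g\\ g&-\delta\end{pmatrix}
\]
is therefore invertible. It satisfies the boundary condition, and it is within $3\varepsilon$ of $\diag(f,f(y_n))$. So $\kappa$ has real rank zero.

Following \cite{Bell}, consider
\[
 s(y)=\begin{pmatrix}\xi_1&\xi_2+i\xi_3\\ \xi_2-i\xi_3&-\xi_1\end{pmatrix},
 \qquad y=(\xi_1,\xi_2,\xi_3)\in D^3.
\]
On $S^2$ this is a self-adjoint unitary, and its positive eigenspaces form the Hopf line bundle $L$. The first Chern class of $L$ is nonzero \cite[Section 14]{MS}, so $L$ is not stably trivial.

Suppose that $Y\in M_2(B')$ is invertible and self-adjoint with $\norm{Y-\kappa^{(2)}(s)}<1$. By density, we may assume that $Y\in M_2(B'_N)$ for some $N$. The positive spectral subspaces of its component in $M_2(G_N)$ form a vector bundle $V$ over $D^3$, which is necessarily trivial. Over $S^2$ we have $V=V_{\mathrm{even}}\oplus V_{\mathrm{odd}}$, and $V_{\mathrm{odd}}$ is trivial because the odd block is constant. The even block is at distance less than $1$ from the self-adjoint unitary
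\[
 s(y)\oplus\bigoplus_{0<2m<N}s(y_{2m}),\qquad y\in S^2,
\]
so the line segment between the two consists of invertible self-adjoint elements. It follows that $V_{\mathrm{even}}$ is isomorphic to the direct sum of $L$ and a trivial bundle. This makes $L$ stably trivial, a contradiction. Hence $\kappa^{(2)}$ does not have real rank zero.
\end{proof}

Both constructions rely on proper ideals of the codomain, which suggests the following.

\begin{question}
Does every real rank zero inclusion into a simple $C^*$-algebra approximately factor through real rank zero $C^*$-algebras?
\end{question}

\end{document}
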